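\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}

\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\adj}{adj}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Div}[1]{\mbox{\rm Div-}#1}

\title[Silting classes via linear equations]{Silting classes over commutative rings\\ via linear equations}
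\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Angeleri H\"ugel and Hrbek, the silting classes over a commutative ring are parametrised by the Gabriel filters of finite type. We give a short, self-contained proof which consists in solving systems of linear equations. It includes a direct proof, valid over any ring, that silting classes are of finite type.
\end{abstract}
\maketitle

\section{Introduction}

Silting modules, defined in \cite{AMV}, extend the class of tilting modules of projective dimension at most one. Over a commutative ring they were classified by Angeleri H\"ugel and Hrbek \cite[Theorem 4.7]{AH}, following the tilting case in \cite{H}: taking divisible modules gives a bijection from Gabriel filters of finite type to silting classes. The purpose of this note is to prove that theorem, in full generality, from the definitions (Theorem~\ref{main}).

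The deepest ingredient of the classification is that every silting class is of finite type. Two proofs of this fact are recorded in the survey \cite[Section 2]{A}. The one in \cite{AH} quotes the definability of silting classes from \cite{AMV}, where a silting module $T$ is viewed as a tilting module over $R/\Ann T$. The one by Marks and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Theorem 6.3]{MS} passes to a tilting object in the morphism category. Both rest on the theorem of Bazzoni and Herbera \cite{BH}, which combines Mittag-Leffler conditions with the set-theoretic reduction to countably presented modules in \cite{BET}. From there, \cite{AH} reaches a Gabriel filter through dual definable categories, cosilting classes and hereditary torsion pairs. For the converse it constructs a module, and shows that it is silting by means of a filtration over a factor ring and the Eklof Lemma.

We use none of these results. A silting class consists of the modules in which a certain infinite linear system is solvable for every right-hand side. Solving the system once, in a suitable direct sum, shows that it can be made triangular, and finite type follows (Theorem~\ref{finite}). The Gabriel filter is then generated by the ideals of maximal minors of the finite subsystems. For the converse we keep the module of \cite{AH}, but verify its properties by a single recursion.

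The main new point is the proof of Proposition~\ref{pure}, which replaces both \cite{BET} and \cite{BH} and treats all cardinalities at once. The idea of testing against a diagonal map into a direct sum comes from \cite{BH}, and the decomposition into countable blocks goes back to Kaplansky \cite{K}. The auxiliary lemmas are classical in substance. We indicate their origin and prove them all.

Section 2 deals with finite type over an arbitrary ring. Commutativity enters in Section 3, which contains the classification.

\section{Linear systems and finite type}

Let $R$ be a ring; modules are left $R$-modules. For a map $\sigma$ between projective modules, put
$$\D_\sigma=\{M \mid \Hom_R(\sigma,M)\text{ is surjective}\}.$$
A module $T$ is \emph{silting} if it is the cokernel of such a map with $\D_\sigma=\Gen T$, the class of quotients of direct sums of copies of $T$. In this case $\D_\sigma$ is a \emph{silting class}. Clearly it is closed under direct sums.

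Let $A=(a_{xy})$ be an $X\times Y$ matrix over $R$ which is \emph{row-finite}, that is, each row has finitely many non-zero entries. It defines a map
$$\sigma_A\colon R^{(X)}\to R^{(Y)},\qquad e_x\mapsto\sum_y a_{xy}e_y,$$
and $\Hom_R(\sigma_A,M)$ is the map $M^Y\to M^X$, $z\mapsto Az$. So $M$ belongs to $\D_A:=\D_{\sigma_A}$ precisely when $Az=b$ is solvable in $M$ for all $b\in M^X$. In particular, $\D_A$ is closed under products.

Every class $\D_\sigma$ has the form $\D_A$ (cf.~\cite[Lemma 2.2]{AH}). Indeed, given $\sigma\colon P\to Q$, choose $P'$ and $Q'$ so that $P\oplus P'$ and $Q\oplus P'\oplus Q'$ are free. Adding the summands $1_{P'}$ and $0\to Q'$ to $\sigma$ does not change $\D_\sigma$.

For a finite subset $Z\subseteq X$, let $A_Z$ be the finite matrix obtained by keeping the rows in $Z$ and then omitting the zero columns. We write $\supp z=\{y\mid z_y\neq0\}$. Finally, a submodule $M\subseteq E$ is \emph{pure} if every finite linear system with right-hand side in $M$ which is solvable in $E$ is solvable in $M$.

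We begin with an elementary fact about directed graphs. In the language of \cite{EH}, it is a bound on the colouring number.

\begin{lemma}\label{order}
Let $\to$ be a relation on a set $X$ such that $\{x'\mid x\to x'\}$ is finite for all $x$. Then $X$ has a well-ordering such that $\{x'<x\mid x'\to x\}$ is finite for all $x$.
\end{lemma}
\begin{proof}
Enumerate $X=\{x_\alpha\mid\alpha<\kappa\}$. Let $\rho(x)$ be the least $\alpha$ for which there is a path $x_\alpha\to\dots\to x$, possibly of length zero. Only countably many elements can be reached from a given one, so the fibres of $\rho$ are countable. Order $X$ first by the value of $\rho$, and then inside each fibre in order type at most $\omega$. If $x'\to x$, then $\rho(x)\le\rho(x')$. If also $x'<x$, then $x'$ is therefore one of the finitely many predecessors of $x$ in its own fibre.
\end{proof}

\begin{proposition}\label{pure}
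Let $A$ be a row-finite $X\times Y$ matrix. If $\D_A$ is closed under direct sums, then it is closed under pure submodules.
\end{proposition}
\begin{proof}
Let $M$ be a pure submodule of $E\in\D_A$.

{\bf Step I:} Solutions in $E$ with controlled support.

The module $V=(E^M)^{(X)}$ lies in $\D_A$. Let $u_x\in V$ have the component $(m)_{m\in M}$ in the $x$-th summand and zero elsewhere. Choose $v\in V^Y$ with $Av=(u_x)_{x\in X}$, and put
$$Y_x=\{y\in Y\mid v_y\text{ has a non-zero component in the $x$-th summand}\}.$$
As $V$ is a direct sum,
\begin{equation}\label{pointfinite}
\text{each $y\in Y$ lies in $Y_x$ for only finitely many $x$.}
\end{equation}
Given $x\in X$ and $m\in M$, apply to $v$ the projection $V\to E$ onto the $m$-th factor of the $x$-th summand. This yields $z\in E^Y$ with
\begin{equation}\label{diagonal}
\supp z\subseteq Y_x,\qquad (Az)_x=m,\qquad (Az)_{x'}=0\ \text{ for all }x'\neq x.
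\end{equation}

{\bf Step II:} Triangular solutions in $M$.

Write $x'\to x$ if $a_{x'y}\neq0$ for some $y\in Y_x$. Thus
\begin{equation}\label{arrow}
\text{if $\supp z\subseteq Y_x$, then $(Az)_{x'}=0$ unless $x'\to x$.}
\end{equation}
By row-finiteness and \eqref{pointfinite}, only finitely many arrows start at any given element. Well-order $X$ as in Lemma~\ref{order}. We claim that for all $x\in X$ and $m\in M$ there is $z\in M^Y$ with
\begin{equation}\label{triangular}
\supp z\subseteq Y_x,\qquad (Az)_x=m,\qquad (Az)_{x'}=0\ \text{ for all }x'<x.
\end{equation}
Regard this as a system in the unknowns $z_y$, $y\in Y_x$. The equation indexed by $x'<x$ reads $0=0$ unless $x'\to x$. By the choice of the ordering, finitely many equations remain, and they involve finitely many unknowns; set the other unknowns equal to zero. This finite system is solvable in $E$ by \eqref{diagonal}, hence in $M$ by purity.

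{\bf Step III:} Forward substitution.

Let $b\in M^X$. By recursion on $x$, choose a solution $z^x\in M^Y$ of \eqref{triangular} for
$$m=b_x-\sum_{x'<x}(Az^{x'})_x.$$
The sum is finite, since by \eqref{arrow} only those $x'$ with $x\to x'$ contribute. By \eqref{pointfinite}, the sum $z=\sum_{x\in X}z^x$ is finite in each coordinate, so it defines an element of $M^Y$. As $A$ is row-finite and $(Az^{x'})_x=0$ for $x'>x$, we get
$$(Az)_x=\sum_{x'\le x}(Az^{x'})_x=b_x\qquad\text{for all }x\in X.$$
Hence $M\in\D_A$.
\end{proof}

The next lemma is the standard compactness property of the double dual.

\begin{lemma}\label{compact}
Let $A$ be a row-finite $X\times Y$ matrix, and let $M\in\D_{A_Z}$ for all finite $Z\subseteq X$. Then $M$ is a pure submodule of a module in $\D_A$.
\end{lemma}
\begin{proof}
Write $(-)^+=\Hom_\Z(-,\mathbb Q/\Z)$, and consider the map
$$(M^+)^{(X)}\to(M^+)^{(Y)},\qquad\chi\mapsto\chi A.$$
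An element $\chi$ with support $Z$ is a character of $M^Z$, and $\chi A=0$ means that it vanishes on the image of $A_Z$, which is all of $M^Z$. So the map is injective. Its dual is the map $(M^{++})^Y\to(M^{++})^X$, $z\mapsto Az$, which is therefore surjective. Thus $M^{++}\in\D_A$.

The canonical embedding $M\subseteq M^{++}$ is pure. Indeed, if a finite system $Bz=b$ with $b\in M^n$ has no solution in $M$, then some character $\chi$ of $M^n$ satisfies $\chi B=0$ and $\chi(b)\neq0$. Evaluating at $\chi$ shows that there is no solution in $M^{++}$ either.
\end{proof}

\begin{theorem}\label{finite}
Let $A$ be a row-finite $X\times Y$ matrix such that $\D_A$ is closed under direct sums. Then
$$\D_A=\bigcap_{Z\subseteq X\text{ finite}}\D_{A_Z}.$$
\end{theorem}
\begin{proof}
The inclusion $\subseteq$ is clear, and $\supseteq$ follows from Lemma~\ref{compact} and Proposition~\ref{pure}.
\end{proof}

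In particular, every silting class is of \emph{finite type}: it is determined by maps between finitely generated projective modules. For a tilting class we can take $\sigma_A$ injective. Then each $S_Z=\Coker\sigma_{A_Z}$ is finitely presented of projective dimension at most one, and $\D_{A_Z}=\Ker\Ext^1_R(S_Z,-)$. So we also recover the main theorem of \cite{BH}.

\section{Silting classes and Gabriel filters}

From now on $R$ is commutative. We first translate the solvability of a finite system into divisibility by an ideal. For a finite matrix $B$, let $I_k(B)$ be the ideal generated by its $k\times k$ minors. Here $I_0(B)=R$, and $I_k(B)=0$ if there are no such minors. The following is the dual form of McCoy's theorem on homogeneous linear systems \cite{M}.

\begin{lemma}\label{minors}
Let $B$ be an $n\times l$ matrix over $R$. A module $M$ lies in $\D_B$ if and only if $I_n(B)M=M$.
\end{lemma}
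\begin{proof}
For any $n\times n$ submatrix $B'$ and $b\in M^n$, the element $\det(B')b=B'\adj(B')b$ lies in $BM^l$. So $I_n(B)M^n\subseteq BM^l$, which proves the if-part.

Conversely, let $M\in\D_B$. It suffices to show that $I_k(B)M\subseteq I_{k+1}(B)M$ for $0\le k<n$. Let $d$ be a $k\times k$ minor; after permuting rows and columns, it is the upper left one. Let $c_1,\dots,c_l\in R^{k+1}$ be the columns of $B$ truncated to the first $k+1$ rows. The linear form $f=\det(c_1,\dots,c_k,-)$ on $R^{k+1}$ satisfies $f(e_{k+1})=d$ and $f(c_j)\in I_{k+1}(B)$ for all $j$. Given $m\in M$, the assumption provides $z_1,\dots,z_l\in M$ with $e_{k+1}\otimes m=\sum_jc_j\otimes z_j$ in $R^{k+1}\otimes_RM=M^{k+1}$. Applying $f\otimes M$ gives $dm=\sum_jf(c_j)z_j\in I_{k+1}(B)M$.
\end{proof}

\begin{reminder}\label{reminder}
A \emph{filter} is a non-empty set $\G$ of ideals closed under finite intersections and under passing to larger ideals. It has \emph{finite type} if each member contains a finitely generated member. It is a \emph{Gabriel filter} if it contains every ideal $J$ for which there is $I\in\G$ with $(J:r)\in\G$ for all $r\in I$. (The other axiom in \cite[Chapter VI, \S5]{St} is automatic here, since $I\subseteq(I:r)$.) The class of \emph{$\G$-divisible} modules is
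$$\Div\G=\{M\mid IM=M\text{ for all }I\in\G\}.$$

A filter of finite type is Gabriel exactly when it is closed under products of ideals (cf.~\cite[Lemma 2.3]{H}). One implication holds because $(II':r)\supseteq I'$ for $r\in I$. For the other, we may shrink $I$ to a member generated by $r_1,\dots,r_n$, and then $J\supseteq I(J:r_1)\cdots(J:r_n)$.
\end{reminder}

\begin{proposition}\label{onto}
Every silting class equals $\Div\G$ for some Gabriel filter of finite type $\G$.
\end{proposition}
\begin{proof}
Write the class as $\D_A$. For each finite set $Z$ of rows, consider the finitely generated ideal $J_Z=I_{|Z|}(A_Z)$. By Theorem~\ref{finite} and Lemma~\ref{minors},
$$\D_A=\{M\mid J_ZM=M\text{ for all }Z\}.$$
Let $\G$ consist of the ideals containing a finite product of ideals $J_Z$. This is a Gabriel filter of finite type by Reminder~\ref{reminder}. Since the condition $IM=M$ passes to products of ideals and to larger ideals, $\D_A=\Div\G$.
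\end{proof}

For the opposite direction we use the module from \cite[Construction 4.5]{AH}, written as a linear system. It descends from the divisible modules of Fuchs and Salce, see \cite{FS,H}, and so does the device of defining maps on it by recursion on the length of a word.

\begin{construction}\label{tree}
Let $\G$ be a Gabriel filter of finite type, and let $\I$ be the set of its finitely generated members. Choose generators $r_{I,1},\dots,r_{I,n_I}$ for each $I\in\I$. Let $\Lambda$ be the set of finite words in the letters $(I,k)$, where $I\in\I$ and $1\le k\le n_I$, including the empty word $\varnothing$. Let $A$ be the matrix of the system
\begin{equation}\label{system}
z_\lambda-\sum_{k=1}^{n_I}r_{I,k}\,z_{\lambda(I,k)}=b_{\lambda,I}\qquad(\lambda\in\Lambda,\ I\in\I),
\end{equation}
and let $A'$ be $A$ without the column of $z_\varnothing$. Put $C=\Coker\sigma_A$ and $C'=\Coker\sigma_{A'}$. Then $T_\G=C\oplus C'$ is the cokernel of $\sigma_\G=\sigma_A\oplus\sigma_{A'}$.
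\end{construction}

\begin{proposition}\label{silting}
We have $\D_{\sigma_\G}=\Div\G=\Gen T_\G$. In particular, $\Div\G$ is a silting class.
\end{proposition}
\begin{proof}
Let $M\in\Div\G$. Then \eqref{system} is solvable in $M$ for every $b$ and every prescribed value of $z_\varnothing$, by recursion on the length of $\lambda$: once $z_\lambda$ is known, $z_\lambda-b_{\lambda,I}\in M=IM$ allows us to choose the elements $z_{\lambda(I,k)}$, and distinct pairs $(\lambda,I)$ introduce disjoint sets of new unknowns. Taking $z_\varnothing=0$ shows that $M\in\D_A\cap\D_{A'}=\D_{\sigma_\G}$. Taking $b=0$ gives a map $C\to M$ whose image contains any prescribed element, so $M\in\Gen T_\G$.

Conversely, if $M\in\D_{A'}$, then the rows $(\varnothing,I)$ of $A'$ show that $IM=M$ for all $I\in\I$. Hence $\D_{\sigma_\G}\subseteq\Div\G$. Finally, the defining relations of $C$ place each of its generators in $IC$ for all $I\in\I$, so $C\in\Div\G$. Since $C'$ is a quotient of $C$, and $\Div\G$ is closed under direct sums and quotients, $\Gen T_\G\subseteq\Div\G$.
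\end{proof}

It remains to recover a filter from its divisible modules. The usual prime ideal argument (cf.~\cite[Chapter VI, \S6]{St}) does this, and completes the proof of \cite[Theorem 4.7]{AH}.

\begin{theorem}\label{main}
For every commutative ring $R$, the assignments
$$\Theta\colon\G\mapsto\Div\G,\qquad\Xi\colon\D\mapsto\{I\subseteq R\mid IM=M\text{ for all }M\in\D\}$$
are mutually inverse bijections between
\begin{enumerate}
\item[(i)] Gabriel filters of finite type $\G$ over $R$,
\item[(ii)] silting classes $\D$ of $R$-modules.
\end{enumerate}
\end{theorem}
\begin{proof}
The map $\Theta$ is well defined by Proposition~\ref{silting} and surjective by Proposition~\ref{onto}. So it suffices to prove $\Xi(\Div\G)=\G$, where $\supseteq$ is clear.

Let $J$ be an ideal outside $\G$. As $\G$ has finite type, Zorn's Lemma gives an ideal $\p\supseteq J$ which is maximal among those outside $\G$. It is proper, and it is prime: for $r,s\notin\p$, the ideal $\p+Rrs$ contains $(\p+Rr)(\p+Rs)\in\G$, whence $rs\notin\p$. Let $K$ be the field of fractions of $R/\p$. No member of $\G$ is contained in $\p$, so $K\in\Div\G$. But $JK=0\neq K$, and thus $J\notin\Xi(\Div\G)$.
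\end{proof}

Closure under direct sums was used just once on the way from a matrix to its filter, in Step I of Proposition~\ref{pure}. Our final example shows that it cannot be omitted.

\begin{example}
Let $R=\Z$, and let $A$ be the matrix of the system $z_n-3z_{n+1}=b_n$, $n\ge0$. Back substitution solves every finite subsystem in every abelian group, so all the ideals $J_Z$ equal $\Z$. Nevertheless $\Z\notin\D_A$. Indeed, if all $b_n=1$, a solution satisfies $2z_n+1=3(2z_{n+1}+1)$, so the odd integer $2z_0+1$ would be divisible by every power of $3$.
\end{example}

\end{document}
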